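\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[prop]{Remark}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Str}{Str}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Pos}{Pos}
\DeclareMathOperator{\scal}{scal}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
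\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\G}{\Gamma}

\begin{document}

\title[A short proof of the twisted APS theorem]{A short proof of the Atiyah--Patodi--Singer index theorem for two-cocycle twists}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a direct proof of the von Neumann algebraic Atiyah--Patodi--Singer index theorem of Azzali and Wahl, which contains the index theorem for projectively invariant Dirac operators on coverings. One explicit parametrix yields selfadjointness, the Breuer--Fredholm property and the index formula, with no assumption on the spectrum of the boundary operator. We also deduce their results on infinitely many bordism classes of positive scalar curvature metrics, without their hypothesis on the abelianization.
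\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The aim of this note is to give a short proof of the Atiyah--Patodi--Singer index theorem established by Azzali and Wahl in \cite{AW}, and of its application to positive scalar curvature. We begin with the setting.

On a $\G$-covering of a compact manifold $M$, a line bundle with invariant curvature gives rise to Dirac operators that commute with a projective action of $\G$. For closed $M$ their index theory is due to Gromov \cite{Gr} and Mathai \cite{Ma}. If $\sigma$ is the $2$-cocycle of the action, such an operator can be viewed as a Dirac operator on $M$ twisted by a bundle with fibre $C^*(\G,\sigma)$.

For manifolds with boundary, \cite[\S 4]{AW} treats any unital $C^*$-algebra $\cA$ with a finite positive trace $\tau$, and any $\cA$-vector bundle $\cF$ with connection. The theorem says that the twisted Dirac operator $D$ with Atiyah--Patodi--Singer boundary conditions is selfadjoint and Breuer--Fredholm, and that
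\begin{equation}\label{main}
\ind_\tau(D^+)=\int_M\hat A(M)\ch(E/S)\ch_\tau(\cF)-\eta_\tau(B)-\tfrac12\Tr_\tau(P_{\Ker B})\ .
\end{equation}
Here $B$ is the boundary operator, whose spectrum may be the whole real line.

\medskip

The proof in \cite{AW} starts from the $C^*$-algebraic Atiyah--Patodi--Singer theorem \cite{PS1} for an invertible perturbation of $B$. The perturbation is then removed by means of a relative index theorem, the equality of index and spectral flow, and a formula expressing spectral flow by $\eta$-invariants.

The classical proof \cite{APS} and Ramachandran's proof for coverings \cite{Ra} rest on the heat kernel of the boundary value problem on a half-cylinder. So does the approach of Br\"uning and Lesch \cite{BL}, who announce a simplified proof for coverings. Vaillant \cite{Va} attaches a cylinder, and perturbs and weights the operator on it.

The closest precedent for our argument is the parametrix proof of Hochs, Wang and Wang \cite{HWW}; see also \cite{HW} and the earlier parametrix methods in \cite{Pi,GMP}. They patch a heat parametrix to the inverse of the operator on a cylinder. As in Melrose's proof \cite{Me}, the $\eta$-invariant comes from a commutator. This requires $0$ to be at most an isolated point of the spectrum of $B$, which fails in general for \eqref{main}. It also involves a weakened notion of trace class and a comparison of heat kernels on different manifolds.

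\medskip

Our strategy is as follows. The operator $\partial_x+B$ on the full cylinder has a fundamental solution of norm at most $1$, whatever the spectrum of $B$. It is the kernel used in \cite[\S 2]{APS}, and it produces the boundary condition automatically. It differs by a smoothing operator from any parametrix $q(D)$ of finite propagation. We add this smoothing operator, cut off near the boundary, to the parametrix $q(D)$ on the double, and compress the sum to $M$ (\S\ref{parametrix}). The remainder consists of three terms with smooth kernels on a compact manifold. Their supertraces are the interior term, zero, and the boundary term. This gives an exact index formula, and \eqref{main} follows by approximating a Gaussian (\S\ref{index}).

The only index theorem used is the local index theorem on closed manifolds. We need no regularity theory or heat kernel for a boundary value problem, no perturbation of $B$, and no large time estimate. Computing an $L^2$-index from the remainders of an almost local parametrix is Atiyah's idea \cite{At}, and the use of finite propagation goes back to Cheeger, Gromov and Taylor \cite{CGT}. The contribution of this note is the way these ingredients are combined.

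\medskip

In \S\ref{twists} we specialize to $2$-cocycle twists. In \S\ref{app} we derive the results of \cite[Props.~7.2 and 7.4]{AW} on infinitely many $\G$-bordism classes of positive scalar curvature metrics. There we keep the geometric strategy of \cite{AW}, which builds on \cite{BG,LP,PS2}. Since our twisted bundles are pulled back from the classifying space, strong $\G$-bordism and the assumption of finite abelianization are not needed. We do not treat the versions for higher cyclic cocycles in \cite[\S\S 9--10]{AW}.

\section{Dirac operators twisted by $C^*$-vector bundles}
\label{setting}

\subsection{The boundary value problem}

Let $\cA$ be a unital $C^*$-algebra and $\tau$ a finite positive trace on it, possibly not faithful. Denote by $\cA_\tau$ the GNS Hilbert space and by $\cM$ the finite von Neumann algebra that $\cA$ generates on it.

Let $M$ be a compact oriented Riemannian manifold of even dimension $n$ with boundary $Y$. Let $E$ be a graded Dirac bundle on $M$, and $\cF$ an $\cA$-vector bundle with a unitary connection of curvature $\Omega$. All data are of product type on a collar $[0,\varepsilon)\times Y$, whose \emph{inward} coordinate is called $x$. We put $\ch_\tau(\cF)=\tau\tr e^{i\Omega/2\pi}$ and normalize the other characteristic forms in the same way, so that no power of $2\pi i$ appears in \eqref{main}.

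We work with the bundle of Hilbert spaces $\cE=E\otimes\cF\otimes_\cA\cA_\tau$ and with $H=L^2(M,\cE)$. The operators on $H$ that commute with the right action of $\cM$ form a von Neumann algebra $\cN$. Embedding $E\otimes\cF$ into a trivial bundle $M\times\cA^m$ exhibits $\cN$ as a corner of $\mathcal B(L^2(M))\,\bar\otimes\,M_m(\cM)$. This provides the semifinite trace $\Tr_\tau$. We write $\Str_\tau(T)=\Tr_\tau(zT)$, where $z$ is the grading, and $\str_\tau$ for the fibrewise supertrace. The same notation is used on other manifolds.

On the collar we identify $\cE^-$ with $\cE^+$ using Clifford multiplication by $dx$. The twisted Dirac operator becomes
\begin{equation}\label{collar}
D=\begin{pmatrix}0&-\partial_x+B\\ \partial_x+B&0\end{pmatrix},\qquad
[D,\varphi]=\varphi'J,\qquad J=\begin{pmatrix}0&-1\\1&0\end{pmatrix},
\end{equation}
where $B$ is the twisted Dirac operator of $Y$ and $\varphi$ is any smooth function of $x$. Set $P_\ge=1_{[0,\infty)}(B)$, $P_<=1-P_\ge$, and
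$$\cC=\{u\in C^\infty(M,\cE)\ |\ P_\ge u^+(0)=0,\ P_<u^-(0)=0\}\ .$$
By Green's formula, $\langle Du,v\rangle-\langle u,Dv\rangle=-\langle Ju(0),v(0)\rangle$, which vanishes for $u,v\in\cC$. From now on $D$ denotes the closure of this symmetric operator on $\cC$. It is odd and commutes with the right action of $\cM$.

\subsection{Analysis without boundary}

Let $X\supset M$ be the double of $M$ and $Z=\R\times Y$ the cylinder. The data extend to both, and the Dirac operators $D_X$ and $D_Z$ are given by \eqref{collar} on $(-\varepsilon,\varepsilon)\times Y$. We need four standard facts \cite[Chs.~5 and 7]{Roe}, \cite[Chs.~2 and 4]{BGV}. In each case we indicate why infinite-dimensional fibres cause no difficulty.

\medskip\noindent
\textbf{(A)} \emph{The operators $D_X$, $D_Z$ and $B$ are essentially selfadjoint, and the domains of their powers are the Sobolev spaces. If $h$ is a Borel function for which all the norms $\sup_\lambda(1+|\lambda|)^j|h(\lambda)|$ are finite, then $h(D_X)$ and $h(B)$ have smooth kernels, which depend continuously on $h$ with respect to these norms.}

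The first statement uses only G\aa rding's inequality and mollifiers. The second follows from it by the Sobolev embedding theorem. Both arguments apply to sections with values in a Hilbert space. Smoothness of kernels always refers to the operator norm.

\medskip\noindent
\textbf{(B)} \emph{If $T$ has a smooth $M_m(\cM)$-valued kernel on $X$, then its compression $T_M=1_MT1_M$ is of $\tau$-trace class, and $\Tr_\tau T_M=\int_M\tau\tr T(y,y)\,dy$. The same holds for operators on $Y$, with the integral taken over $Y$.}

To see this, expand the kernel in products of eigenfunctions of the scalar Laplacian. The coefficients decay rapidly, so the series converges uniformly and in trace norm.

\medskip\noindent
\textbf{(C)} \emph{The wave operators $e^{irD_X}$ and $e^{irD_Z}$ enlarge supports by at most $|r|$. They agree on a section as long as the $|r|$-neighbourhood of its support lies in $(-\varepsilon,\varepsilon)\times Y$.}

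This is the usual energy estimate.

\medskip\noindent
\textbf{(D)} (Local index theorem) \emph{As $t\to0$, the form $\str_\tau e^{-tD_X^2}(y,y)\,dy$ converges uniformly to the top degree part of $\hat A(X)\ch(E/S)\ch_\tau(\cF)$. This holds on any closed oriented manifold of even dimension.}

The asymptotic expansion of the heat kernel is obtained from transport equations and Duhamel's formula, and these allow operator-valued coefficients. Its terms are noncommutative polynomials, independent of $\cF$, in the jets of the connection form of $\cF$. For $\cF$ of finite rank, \cite[Thm.~4.1]{BGV} computes their supertraces over $E$ as endomorphisms of $\cF$. The singular terms vanish, and the constant term is the top degree part of $\hat A(X)\ch(E/S)e^{i\Omega/2\pi}$. A noncommutative polynomial identity that holds for skew-hermitian matrices of all sizes holds in every algebra. So these identities hold for our $\cF$, and it remains to apply $\tau\tr$.

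\section{Construction of a parametrix}
\label{parametrix}

Put $\delta=\varepsilon/5$. In this section $f$ is a real even Schwartz function with $f(0)=1$ whose Fourier transform $\hat f$ is supported in $[-\delta,\delta]$. Let
$$q(\lambda)=\frac{1-f(\lambda)}{\lambda}=\frac1{2\pi i}\int_\R\hat f(t)\int_0^te^{ir\lambda}\,dr\,dt\ .$$
The bounded real functions $f$ and $q$ are both superpositions of the functions $e^{ir\lambda}$ with $|r|\le\delta$. Hence (C) applies to the corresponding operators, with $\delta$ in place of $|r|$. By (A), these operators preserve smoothness.

\subsection{The Green operator of the cylinder}

The operator $\partial_x+\lambda$ has the fundamental solution
$$G_\lambda(x)=\begin{cases}\phantom{-}1_{\{x>0\}}\,e^{-\lambda x}&\text{if }\lambda\ge0,\\ -1_{\{x<0\}}\,e^{-\lambda x}&\text{if }\lambda<0.\end{cases}$$
Since $|G_\lambda|\le1$, the operators $G_B(x)$ are uniformly bounded on each Sobolev space of $Y$. Convolution in $x$ with
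$$\begin{pmatrix}0&G_B(x)\\G_B(-x)&0\end{pmatrix}$$
therefore defines a map $G\colon C_c^\infty(Z,\cE)\to C^\infty(Z,\cE)$, and $D_ZG=GD_Z=1$ on $C_c^\infty(Z,\cE)$. We do not need $G$ to be bounded on $L^2$.

\begin{lem}\label{bc}
If $u\in C_c^\infty(Z,\cE)$ is supported in $\{x\ge0\}$, then $Gu$ satisfies the boundary conditions at $x=0$.
\end{lem}

\begin{proof}
We have $(Gu)^+(0)=\int_0^\infty G_B(-x)u^-(x)\,dx$ and $(Gu)^-(0)=\int_0^\infty G_B(x)u^+(x)\,dx$. For $x>0$ the operator $G_B(-x)$ maps into the range of $P_<$, and $G_B(x)$ maps into the range of $P_\ge$.
\end{proof}

Set $K=Gf(D_Z)$. For $u\in C_c^\infty(Z,\cE)$ the section $q(D_Z)u$ is again smooth and compactly supported, so $q(D_Z)u=GD_Zq(D_Z)u=Gu-Ku$. Thus
\begin{equation}\label{GK}
q(D_Z)+K=G,\qquad D_ZK=f(D_Z)\qquad\text{on }C_c^\infty(Z,\cE)\ .
\end{equation}
With the convention $\sgn0=1$, define
\begin{equation}\label{bf}
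b_f(\lambda)=\frac{\sgn\lambda}{\pi}\int_0^{\pi/2}f\Bigl(\frac{\lambda}{\cos\theta}\Bigr)\,d\theta\ .
\end{equation}

\begin{lem}\label{K}
The operator $K$ is symmetric and has a smooth kernel. It is a convolution in $x$, and the convolution kernel at $x=0$ is
$\left(\begin{smallmatrix}0&b_f(B)\\ b_f(B)&0\end{smallmatrix}\right)$.
\end{lem}

\begin{proof}
Since $D_Z^2=-\partial_x^2+B^2$ and $f$ is even, $f(D_Z)$ acts on each of the two components as convolution with $k_B(x)$, where
$$k_\lambda(x)=\frac1{2\pi}\int_\R f\bigl(\sqrt{\xi^2+\lambda^2}\bigr)\cos(\xi x)\,d\xi\ .$$
This is a real Schwartz function of $(x,\lambda)$, even in $x$. So $K$ is convolution with
$\left(\begin{smallmatrix}0&\kappa_B(x)\\ \kappa_B(-x)&0\end{smallmatrix}\right)$, where $\kappa_\lambda=G_\lambda*k_\lambda$ is real. In particular $K$ is symmetric. The bound $|\partial_x^j\kappa_\lambda(x)|\le\|\partial_x^jk_\lambda\|_{L^1}$ is rapidly decreasing in $\lambda$, so the kernel is smooth by (A).

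Finally, $\kappa_\lambda(0)=\sgn\lambda\int_0^\infty e^{-|\lambda|x}k_\lambda(x)\,dx$. For $\lambda=0$ this is $f(0)/2=b_f(0)$. For $\lambda\ne0$ it equals
$$\frac1{\pi}\int_0^\infty\frac{\lambda}{\xi^2+\lambda^2}\,f\bigl(\sqrt{\xi^2+\lambda^2}\bigr)\,d\xi\ ,$$
and the substitution $\xi=|\lambda|\tan\theta$ turns this into $b_f(\lambda)$.
\end{proof}

\subsection{Compression to $M$}

Choose a real function $\varphi\in C_c^\infty((-3\delta,3\delta))$ equal to $1$ on $[-2\delta,2\delta]$, and regard it as a function on $X$ and on $Z$. By (C), $f(D_X)\varphi=f(D_Z)\varphi$ and $q(D_X)\varphi=q(D_Z)\varphi$. Define
\begin{align}
Q&=\bigl(q(D_X)+\varphi K\varphi\bigr)_M\ ,\label{Q}\\
R&=\bigl(f(D_X)-\varphi f(D_Z)\varphi-\varphi'JK\varphi\bigr)_M\ .\label{R}
\end{align}
Both operators lie in $\cN$, and $Q=Q^*$. The three terms of $R$ have smooth kernels, so they are of $\tau$-trace class by (B).

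\begin{prop}\label{param}
The operators $Q$ and $R^*$ map $H$ into $\Dom D$, and $DQ=1-R$.
\end{prop}

\begin{proof}
Let $u$ be smooth with compact support in the interior of $M$. The section $(1-\varphi)u$ is supported at distance at least $2\delta$ from $Y$. Hence $q(D_X)(1-\varphi)u$ and $f(D_X)(1-\varphi)u$ vanish near $Y$.

The section $Qu$ is smooth on $M$. Near $Y$ it equals $(q(D_Z)+K)\varphi u=G\varphi u$ by \eqref{GK}, so $Qu\in\cC$ by Lemma \ref{bc}. By \eqref{collar} and \eqref{GK}, on $M$ we have
$$DQu=u-f(D_X)u+\varphi f(D_Z)\varphi u+\varphi'JK\varphi u=u-Ru\ .$$
Such sections $u$ are dense, $Q$ and $R$ are bounded, and $D$ is closed. Therefore $QH\subset\Dom D$ and $DQ=1-R$ on $H$.

Next,
$$R^*u=\bigl(f(D_X)-\varphi f(D_Z)\varphi+\varphi KJ\varphi'\bigr)_Mu\ .$$
Near $Y$ the first two terms add up to $f(D_X)(1-\varphi)u=0$. The third equals $Gv$ there, where $v=f(D_Z)J\varphi'u$ is supported in $\{x\ge\delta\}$. So $R^*u\in\cC$ by Lemma \ref{bc}. The map $R^*\colon H\to C^\infty(M,\cE)$ is continuous and $\cC$ is closed in $C^\infty(M,\cE)$. Thus $R^*H\subset\cC$.
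\end{proof}

\section{The von Neumann algebraic index theorem}
\label{index}

\begin{prop}\label{fredholm}
The operator $D$ is selfadjoint, affiliated to $\cN$ and Breuer--Fredholm, and $\ind_\tau(D^+)=\operatorname{Re}\Str_\tau R$.
\end{prop}

\begin{proof}
Let $u\in\Dom D^*$. Taking adjoints in $DQ=1-R$ gives
$$u=QD^*u+R^*u\ .$$
The right hand side is in $\Dom D$ by Proposition \ref{param}. So $D$ is selfadjoint, and $QD=1-R^*$ on $\Dom D$. Since $D$ commutes with the right action of $\cM$, it is affiliated to $\cN$.

Let $e=1_{[-a,a]}(D)$ with $a>0$ and $a\|Q\|<1$. The trace class operator $eRe=e-(De)Qe$ is invertible in $e\cN e$. Hence $e$ has finite trace, and $D$ is Breuer--Fredholm. Its index is $\Str_\tau P$, where $P$ is the projection onto $\Ker D$.

Now let $e=1_{[1/j,j]}(|D|)$. This projection is even, and $D_e=De$ is an odd invertible element of $e\cN e$. We have
$$eR^*e=e-eQeD_e=D_e^{-1}(e-D_eeQe)D_e=D_e^{-1}(eRe)D_e\ .$$
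Conjugation by an odd operator reverses the sign of the supertrace, so $\Str_\tau(e(R+R^*))=0$. As $j\to\infty$ the projections $e$ increase to $1-P$, and by normality $\Str_\tau((1-P)(R+R^*))=0$. On the other hand $PR=P=R^*P$. Therefore $\Str_\tau(R+R^*)=2\Str_\tau P$.
\end{proof}

\begin{prop}\label{exact}
For every real even Schwartz function $f$ with $f(0)\neq0$ and $\hat f$ supported in $[-\delta,\delta]$,
\begin{equation}\label{exactformula}
f(0)\ind_\tau(D^+)=\int_M\str_\tau f(D_X)(y,y)\,dy-\Tr_\tau b_f(B)\ .
\end{equation}
\end{prop}

\begin{proof}
We may assume $f(0)=1$. We apply (B) to the three terms of \eqref{R}. The first gives the integral in \eqref{exactformula}. The second has supertrace zero, because $f(D_Z)$ acts in the same way on both components. By Lemma \ref{K}, the third contributes
$$-\int_0^\infty\varphi'\varphi\,dx\cdot\Str_\tau\begin{pmatrix}-b_f(B)&0\\0&b_f(B)\end{pmatrix}=-\Tr_\tau b_f(B)\ ,$$
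since $\int_0^\infty\varphi'\varphi\,dx=-\frac12$. All three numbers are real, so Proposition \ref{fredholm} gives the claim.
\end{proof}

As in \cite{AW}, the $\eta$-invariant is normalized by
$$\eta_\tau(B)=\lim_{t\to0}\eta_\tau^t(B),\qquad \eta^t_\tau(B)=\frac1{2\sqrt\pi}\int_t^\infty\Tr_\tau\bigl(Be^{-rB^2}\bigr)\frac{dr}{\sqrt r}\ .$$
The convergence at both ends comes out of the following proof.

\begin{theorem}\label{aps}
The Dirac operator $D$ with Atiyah--Patodi--Singer boundary conditions is selfadjoint, affiliated to $\cN$ and Breuer--Fredholm. The invariant $\eta_\tau(B)$ exists, and
$$\ind_\tau(D^+)=\int_M\hat A(M)\ch(E/S)\ch_\tau(\cF)-\eta_\tau(B)-\tfrac12\Tr_\tau(P_{\Ker B})\ .$$
\end{theorem}

\begin{proof}
The first sentence is part of Proposition \ref{fredholm}. Formula \eqref{bf} makes sense for every even Schwartz function $f$, and
\begin{equation}\label{bound}
|b_f(\lambda)|\le\tfrac12\sup_{|\mu|\ge|\lambda|}|f(\mu)|\ .
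\end{equation}
By (A) and (B), both sides of \eqref{exactformula} are therefore continuous linear functionals of $f$ in the Schwartz topology.

Let $h_t(\lambda)=e^{-t\lambda^2}$, and choose a real even $\chi\in C_c^\infty((-\delta,\delta))$ equal to $1$ near $0$. Define $f_t$ by $\hat f_t=\chi\hat h_t$. Since $\hat h_t(r)=\sqrt{\pi/t}\,e^{-r^2/4t}$, the difference $f_t-h_t$ tends to $0$ in the Schwartz topology as $t\to0$. Proposition \ref{exact}, applied to $f_t$, yields
\begin{equation}\label{heat}
\ind_\tau(D^+)=\int_M\str_\tau e^{-tD_X^2}(y,y)\,dy-\Tr_\tau b_{h_t}(B)+o(1)\ .
\end{equation}

We have $b_{h_t}(0)=\frac12$. For $\lambda\ne0$ the number $b_{h_t}(\lambda)$ tends to $0$ as $t\to\infty$, and the substitution $v=\tan\theta$ gives
$$-\frac{d}{dt}b_{h_t}(\lambda)=\frac{\sgn\lambda}{\pi}\int_0^\infty\lambda^2e^{-t\lambda^2(1+v^2)}\,dv=\frac{\lambda e^{-t\lambda^2}}{2\sqrt{\pi t}}\ .$$
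Hence, for all $\lambda$,
$$b_{h_t}(\lambda)=\frac1{2\sqrt\pi}\int_t^\infty\lambda e^{-r\lambda^2}\frac{dr}{\sqrt r}+\tfrac12\,1_{\{0\}}(\lambda)\ .$$
For fixed $\lambda$ the integrand has constant sign, and $|b_{h_t}|\le\frac12h_t$ by \eqref{bound}. Since $h_t(B)$ is of trace class, Fubini's theorem applies to the spectral measure of $B$ with respect to $\Tr_\tau$. It shows that $\eta^t_\tau(B)$ converges absolutely and that
$$\Tr_\tau b_{h_t}(B)=\eta_\tau^t(B)+\tfrac12\Tr_\tau(P_{\Ker B})\ .$$
Now let $t\to0$ in \eqref{heat}. By (D) the integral converges to the local term. So $\eta^t_\tau(B)$ converges as well, and the formula follows.
\end{proof}

\section{Two-cocycle twists}
\label{twists}

We carry out Mathai's construction \cite{Ma} on the classifying space, so that it applies to any reference map.

Let $\G$ be a countable group and $\cL\to B\G$ a hermitian line bundle with first Chern class $c\in H^2(B\G,\Z)$. Trivialize the pullback of $\cL$ to $E\G$. The action of $\G$ on it takes the form $\gamma(y,w)=(\gamma y,e^{2\pi i\psi_\gamma(y)}w)$, with continuous functions $\psi_\gamma\colon E\G\to\R$ and $\psi_e=0$. Then
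$$a(\gamma,\mu)=\psi_{\gamma\mu}(y)-\psi_\gamma(\mu y)-\psi_\mu(y)$$
is an integer independent of $y$, and $a$ is a normalized $2$-cocycle.

Let $\hat\G=\R\times\G$ be the Lie group with product $(r,\gamma)(r',\mu)=(r+r'+a(\gamma,\mu),\gamma\mu)$. The rule $\gamma(y,g)=(\gamma y,(\psi_\gamma(y),\gamma)g)$ defines an action of $\G$ on $E\G\times\hat\G$. The quotient is a principal $\hat\G$-bundle $\cP\to B\G$. The line bundle associated to $\cP$ by the character $(r,\gamma)\mapsto e^{2\pi ir}$ is $\cL$.

For $s\in\R$ put $\sigma^s=e^{2\pi isa}$. The algebra $C^*(\G,\sigma^s)$ is generated by unitaries $\delta_\gamma$ with $\delta_\gamma\delta_\mu=\sigma^s(\gamma,\mu)\delta_{\gamma\mu}$. Thus $(r,\gamma)\mapsto e^{2\pi isr}\delta_\gamma$ is a homomorphism from $\hat\G$ to its unitary group. We denote by $\tau_s$ the canonical trace, given by $\tau_s(1)=1$ and $\tau_s(\delta_\gamma)=0$ for $\gamma\ne e$.

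Now let $\beta\colon M\to B\G$ be a map. Like any principal bundle for a Lie group, $\beta^*\cP$ has a smooth structure that is unique up to isomorphism. Choose a connection on it, of product type near the boundary; it may be prescribed on the boundary. As $\R$ is central in $\hat\G$, the curvature is a real $2$-form, which we write as $-\omega$. Then $\omega$ is the Chern form of $\beta^*\cL$, and the associated $C^*(\G,\sigma^s)$-bundle $\cV^s$ has curvature $-2\pi is\,\omega\cdot1$. Theorem \ref{aps} now gives the twisted index theorem.

\begin{cor}\label{twisted}
Let $D$ be twisted by $\cV^s$, and let $\tau$ be any finite positive trace on $C^*(\G,\sigma^s)$. Then
$$\ind_\tau(D^+)=\tau(1)\int_M\hat A(M)\ch(E/S)\,e^{s\omega}-\eta_\tau(B)-\tfrac12\Tr_\tau(P_{\Ker B})\ .$$
\end{cor}

Only the fact that the curvature is scalar is used here. So the same formula, with the corresponding form in place of $s\omega$, holds for the bundles of \cite[\S 3]{AW}, including those depending on several parameters.

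\section{Applications}
\label{app}

Let $\Pos_n^{spin}(B\G)$ be the bordism group of closed spin $n$-manifolds with a map to $B\G$ and a metric of positive scalar curvature. Bordisms carry the same structures and are of product type near the boundary. Two metrics on a fixed manifold with a fixed reference map are \emph{$\G$-bordant} if they define the same class.

We use the bordism theorem of Gromov--Lawson, Schoen--Yau and Gajer in the following form.

\begin{lem}[{\cite[Prop.~2.4]{PS2}}]\label{bordism}
Let $(M,g)$ be a closed connected spin manifold of positive scalar curvature and dimension $n\ge5$, and let $\beta\colon M\to B\G$ induce an isomorphism of fundamental groups. If $\xi$ is in the kernel of $\Pos_n^{spin}(B\G)\to\Omega_n^{spin}(B\G)$, then $[M,g,\beta]+\xi=[M,g',\beta]$ for some metric $g'$.
\end{lem}

\begin{lem}\label{vanish}
Let $W$ be a compact even-dimensional spin manifold of positive scalar curvature, of product type near the boundary. Twist the spin Dirac operator by a bundle $\cF$ whose curvature is smaller than a constant depending only on $W$. Then $\eta_\tau(B)=\int_W\hat A(W)\ch_\tau(\cF)$.
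\end{lem}

\begin{proof}
For $u\in\cC$, the Lichnerowicz formula and integration by parts give
$$\|Du\|^2=\|\nabla u\|^2+\langle(\tfrac14\scal+c(\Omega))u,u\rangle-\langle Bu^+(0),u^+(0)\rangle+\langle Bu^-(0),u^-(0)\rangle\ ,$$
where $c(\Omega)$ is the Clifford contraction of the curvature. By the boundary conditions, the two boundary terms contribute nonnegatively. So $\Ker D=0$ if $\Omega$ is small. The Lichnerowicz formula on $\partial W$ gives $\Ker B=0$. Now apply Theorem \ref{aps}.
\end{proof}

For $p\ge2$ and $k\ge1$, let $L$ be the quotient of the round sphere $S^{4k-1}$ by the cyclic group of matrices $\operatorname{diag}(\zeta,\bar\zeta,\dots,\zeta,\bar\zeta)\in SU(2k)$ with $\zeta^p=1$. It inherits a spin structure from $SU(2k)\to\operatorname{Spin}(4k)$. The formula for the $\eta$-invariant of spherical space forms \cite[Thm.~5.2]{Ba} gives, in our normalization,
\begin{equation}\label{lens}
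\eta(L)=\pm\frac1p\sum_{\zeta^p=1,\ \zeta\ne1}|1-\zeta|^{-2k}\ne0\ .
\end{equation}

An embedding $\Z/p\subset\G_1$ defines a map $L\to B\G_1$. Let $\cU$ be the flat $C^*\G_1$-bundle on $B\G_1$ and $\tau_{(2)}$ the canonical trace on $C^*\G_1$. Twisting by $\cU$ amounts to passing to the $\G_1$-covering of $L$, which is a disjoint union of round spheres. The Dirac spectrum of the sphere is symmetric. So the corresponding $\eta$-integrand vanishes, and $\eta_{(2)}(L)=0$.

\begin{prop}\label{infinite}
Let $\G=\G_1\times\G_2$ with $\Z/p\subset\G_1$ and $\G_2$ finitely presented. Let $N$ be a closed spin $d$-manifold with a map $\beta\colon N\to B\G_2$. Assume that $\int_N\beta^*(c_1\cdots c_l)\ne0$ for some classes $c_i\in H^*(B\G_2,\Q)$ of degree $1$ or $2$. Scale $L$ so that $L\times N$ has positive scalar curvature. Then $[L\times N]$ has infinite order in $\Pos^{spin}_{4k-1+d}(B\G)$.
\end{prop}

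\begin{proof}
Taking the product with $S^1$ is a homomorphism into $\Pos^{spin}_{4k+d}(B(\G\times\Z))$. If $d$ is odd, we may therefore replace $N$ and $\G_2$ by $N\times S^1$ and $\G_2\times\Z$, and add the generator of $H^1(B\Z,\Q)$ to the $c_i$. So let $d$ be even. After multiplying the classes of degree $1$ in pairs, all $c_i$ have degree $2$.

The polynomial $(m_1,\dots,m_l)\mapsto\int_N\beta^*(\sum m_ic_i)^l$ is nonzero. Since $H_2(B\G_2,\Z)$ is finitely generated, every rational class of degree $2$ has an integral multiple. Hence there is $c\in H^2(B\G_2,\Z)$ with $\int_N\beta^*c^l\ne0$, and
$$I(s)=\int_N\hat A(N)\,e^{s\beta^*c}$$
is a nonzero polynomial. Apply \S\ref{twists} to $\G_2$ and $c$, and fix a connection over $N$.

Suppose that $j\ge1$ copies of $L\times N$ bound a spin manifold $W\to B\G$ of positive scalar curvature. Pull the connection back to $\partial W$ and extend it over $W$. We compare two twisting bundles on $W$: the bundle $\cV^s$ with the trace $\tau_s$, and the bundle $\cU\otimes\cV^s$ with the trace $\tau_{(2)}\otimes\tau_s$. Both have curvature $-2\pi is\,\omega\cdot1$ and Chern character $e^{s\omega}$. By Lemma \ref{vanish}, the two resulting $\eta$-invariants of $L\times N$ are equal for small $s$.

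We compute them as in \cite[\S 5]{AW}. In both cases, up to a common sign, $B=D_L\otimes z_N+1\otimes D_N$. Here $D_N$ is twisted by $\cV^s$, and $D_L$ is untwisted or twisted by $\cU$. The two summands anticommute and $D_N$ is odd, so with the respective traces
$$\Tr\bigl(Be^{-tB^2}\bigr)=\Tr\bigl(D_Le^{-tD_L^2}\bigr)\cdot\Str_{\tau_s}\bigl(e^{-tD_N^2}\bigr)\ .$$
The last factor is independent of $t$: its derivative is minus the supertrace of the square of the odd operator $D_Ne^{-tD_N^2/2}$, which is zero. By (D) the factor equals $I(s)$. Thus
$$\eta(L)\,I(s)=\eta_{(2)}(L)\,I(s)=0$$
for all small $s$. This contradicts \eqref{lens} and $I\ne0$.
\end{proof}

\begin{theorem}\label{psc}
Let $M$ be a closed connected spin manifold of dimension $n\ge5$ that admits a metric of positive scalar curvature. Assume that $\pi_1(M)=\G=\G_1\times\G_2$, where $\G_1$ has torsion. Assume also that the subring of $H^*(B\G_2,\Q)$ generated by the classes of degree at most $2$ is nonzero in some degree $d=n-(4k-1)$ with $k\ge1$.

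Then $M$ carries infinitely many metrics of positive scalar curvature that are pairwise not $\G$-bordant.
\end{theorem}

\begin{proof}
The group $\G_2$ is finitely presented, being a direct factor of $\pi_1(M)$. Choose a nonzero product of degree $d$ of classes of degree $1$ or $2$ (the empty product if $d=0$). The map $\Omega_d^{spin}(B\G_2)\otimes\Q\to H_d(B\G_2,\Q)$ is onto, so there is a manifold $N$ as in Proposition \ref{infinite}.

The group $\Omega^{spin}_{4k-1}(B\Z/p)$ is finite. Hence some positive multiple $\xi$ of $[L\times N]$ maps to zero in $\Omega_n^{spin}(B\G)$. By Proposition \ref{infinite} the classes $[M,g,\beta]+j\xi$, $j\in\mathbb N$, are distinct. By Lemma \ref{bordism} each of them is represented by a metric on $M$.
\end{proof}

\begin{rem}
In \cite[Props.~7.2 and 7.4]{AW} it is assumed that $\int_N\hat A(N)\beta^*c\ne0$ for a class $c$ in this subring and a manifold $N$ of dimension $n-(4k-1)$, with $k\ge2$. Then $c$ has a nonzero component in some degree $\dim N-4i$ with $i\geq 0$, so Theorem \ref{psc} applies. It thus contains both propositions, with no condition on the abelianization of $\G_1$. The case $d=0$ is due to Piazza and Schick \cite[Thm.~1.3]{PS2}.
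\end{rem}

\begin{thebibliography}{HWW}

\bibitem[At]{At} M. F. Atiyah, \emph{Elliptic operators, discrete groups and von Neumann algebras}, Ast\'erisque 32--33 (1976), 43--72.

\bibitem[APS]{APS} M. F. Atiyah, V. K. Patodi, I. M. Singer, \emph{Spectral asymmetry and Riemannian geometry I}, Math. Proc. Cambridge Philos. Soc. 77 (1975), 43--69.

\bibitem[AW]{AW} S. Azzali, C. Wahl, \emph{Two-cocycle twists and Atiyah--Patodi--Singer index theory}, arXiv:1312.6373.

\bibitem[B\"a]{Ba} C. B\"ar, \emph{Dependence on the spin structure of the Dirac spectrum}, arXiv:math/0007131.

\bibitem[BGV]{BGV} N. Berline, E. Getzler, M. Vergne, \emph{Heat kernels and Dirac operators}, Springer, 1992.

\bibitem[BG]{BG} B. Botvinnik, P. B. Gilkey, \emph{The eta invariant and metrics of positive scalar curvature}, Math. Ann. 302 (1995), 507--517.

\bibitem[BL]{BL} J. Br\"uning, M. Lesch, \emph{Spectral theory of boundary value problems for Dirac type operators}, arXiv:math/9902100.

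\bibitem[CGT]{CGT} J. Cheeger, M. Gromov, M. Taylor, \emph{Finite propagation speed, kernel estimates for functions of the Laplace operator, and the geometry of complete Riemannian manifolds}, J. Differential Geom. 17 (1982), 15--53.

\bibitem[GMP]{GMP} A. Gorokhovsky, H. Moriyoshi, P. Piazza, \emph{A note on the higher Atiyah--Patodi--Singer index theorem on Galois coverings}, arXiv:1410.6564.

\bibitem[Gr]{Gr} M. Gromov, \emph{K\"ahler hyperbolicity and $L_2$-Hodge theory}, J. Differential Geom. 33 (1991), 263--292.

\bibitem[HW]{HW} P. Hochs, H. Wang, \emph{An absolute version of the Gromov--Lawson relative index theorem}, arXiv:2110.00376.

\bibitem[HWW]{HWW} P. Hochs, B.-L. Wang, H. Wang, \emph{An equivariant Atiyah--Patodi--Singer index theorem for proper actions I: the index formula}, arXiv:1904.11146.

\bibitem[LP]{LP} E. Leichtnam, P. Piazza, \emph{On higher eta-invariants and metrics of positive scalar curvature}, $K$-Theory 24 (2001), 341--359.

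\bibitem[Ma]{Ma} V. Mathai, \emph{The Novikov conjecture for low degree cohomology classes}, Geom. Dedicata 99 (2003), 1--15.

\bibitem[Me]{Me} R. B. Melrose, \emph{The Atiyah--Patodi--Singer index theorem}, A K Peters, 1993.

\bibitem[Pi]{Pi} P. Piazza, \emph{On the index of elliptic operators on manifolds with boundary}, J. Funct. Anal. 117 (1993), 308--359.

\bibitem[PS1]{PS1} P. Piazza, T. Schick, \emph{Bordism, rho-invariants and the Baum--Connes conjecture}, J. Noncommut. Geom. 1 (2007), 27--111.

\bibitem[PS2]{PS2} P. Piazza, T. Schick, \emph{Groups with torsion, bordism and rho-invariants}, Pacific J. Math. 232 (2007), 355--378; arXiv:math/0604319.

\bibitem[Ra]{Ra} M. Ramachandran, \emph{Von Neumann index theorems for manifolds with boundary}, J. Differential Geom. 38 (1993), 315--349.

\bibitem[Ro]{Roe} J. Roe, \emph{Elliptic operators, topology and asymptotic methods}, 2nd ed., Longman, 1998.

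\bibitem[Va]{Va} B. Vaillant, \emph{Index theory for coverings}, arXiv:0806.4043.

\end{thebibliography}

\end{document}
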